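\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Ree}{{}^2G_2}
\newcommand{\rO}{\operatorname{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Serial group rings]{Serial group rings and the conjecture of Kukharev and Puninski}
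\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rings $R$ and the groups $G$ for which the group ring $RG$ is serial, solving a problem of Tuganbaev. This includes a classification of the finite groups with a serial modular group algebra, which shows that a conjecture of Kukharev and Puninski fails at every odd prime.
\end{abstract}

\maketitle

\section{Introduction}

A module is \emph{uniserial} if its submodules form a chain. A ring is \emph{serial} if it is a direct sum of uniserial modules both on the right and on the left. Among finite-dimensional algebras these are the Nakayama algebras. Serial group algebras have been studied since the 1950s, and the general question is the following.

\begin{prob}[Tuganbaev {\cite[Problem~16.9]{Tu09}}, see {\cite[\S1]{KP17}}]\label{prob}
Characterize the rings $R$ and the groups $G$, finite or infinite, such that $RG$ is serial.
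\end{prob}

Let $F$ be a field of characteristic $p>0$ and let $G$ be finite. If $FG$ is serial, then the Sylow $p$-subgroups of $G$ are cyclic, by Higman \cite{Hi54}. The converse holds for $p$-solvable groups, by Morita \cite{Mo51} and Srinivasan \cite{Sr60}. Eisenbud and Griffith \cite{EG71} showed that the answer depends on $F$ only through $p$, and the work of Janusz \cite{Ja69} expresses it in terms of Brauer trees.

Now suppose that $G$ has cyclic Sylow $p$-subgroups and is not $p$-solvable. We put
\[N=\rO_{p'}(G),\qquad H=\rO^{p'}(G/N).\]
Then $H$ is a non-abelian simple group (see Blau \cite[Lemma~5.2]{Bl84} and \cite[\S3]{KP17}). For simple groups the problem was solved by Kukharev and Puninski.

\begin{thm}[{\cite[Thm.~1.2]{KP17}}]\label{thm:KP}
Let $H$ be a non-abelian finite simple group with a non-trivial Sylow $p$-subgroup $P$. Then $FH$ is serial if and only if $|P|=3$, or $p$ is odd and one of the following holds.
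\begin{enumerate}[\rm(i)]
\item $H$ is $\PSL_2(q)$, $\PSU_3(q)$, $\Sz(q)$ or $\Ree(q)$, and $p\mid q-1$.
\item $H=\Sz(2^f)$ with $f\equiv\pm1\pmod 8$, and $|P|=p=5$.
\item $H=\Ree(3^f)$ with $f\equiv\pm1\pmod{12}$, and $|P|=p=7$.
\item $H=M_{11}$ and $p=5$.
\end{enumerate}
\end{thm}

In \cite{KP17} the groups with $|P|=3$ are listed by name, and the congruences appear in the equivalent forms $5\mid 2^f+2^{(f+1)/2}+1$ and $7\mid 3^f+3^{(f+1)/2}+1$. For the remaining finite groups, the following was proposed there.

\begin{conj}[Kukharev--Puninski {\cite[Conj.~1.1]{KP17}}]\label{conj}
Let $G$ be a finite group with cyclic Sylow $p$-subgroups which is not $p$-solvable. Then $FG$ is serial if and only if $FH$ is serial.
\end{conj}

Kukharev and Puninski verified this for $|G|\le10^4$. They asked whether it holds at least for $p=3$, and whether seriality passes to normal subgroups. The group $2.\Sz(8)$ violates the conjecture at $p=7$. This can be read off from the Atlas \cite{Atlas}; we believe that it has been noticed before, and claim no novelty for it.

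We show that the correct answer also involves the inertia groups of the characters of $N$ and the obstructions to extending them. Let $k$ be an algebraic closure of $\FF_p$. For $\theta\in\IBr(N)$ let
\[L_\theta=\rO^{p'}(G_\theta/N)\le H,\]
and let $\alpha_\theta\in\mathrm H^2(L_\theta,k^\times)$ be the obstruction to extending $\theta$ to the preimage of $L_\theta$ in $G$ (see \cite[Chap.~8]{Na98}).

\begin{defn}\label{defn}
Let $L$ be a finite group and let $\alpha\in\mathrm H^2(L,k^\times)$. We call $(L,\alpha)$ \emph{obstructive} if one of the following holds.
\begin{enumerate}[\rm(O1)]
\item $L\cong\PSL_2(r)$ or $\SL_2(r)$ with $r\ge4$ and $p\mid r+1$, we have $|L|_p>3$, and $\alpha$ has odd order.
\item $p=5$ and $L\cong A_5$ or $\SL_2(5)$.
\item $p=7$, $L\cong\Sz(8)$ and $\alpha\ne1$.
\item $p=5$ and $L\cong\Sz(2^f)$ with $f\equiv\pm3\pmod8$.
\item $p=7$ and $L\cong\Ree(3^f)$ with $f\equiv\pm5\pmod{12}$.
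\end{enumerate}
\end{defn}

\begin{thm}\label{mainthm-1}
Let $F$ be a field of characteristic $p>0$ and let $G$ be a finite group with Sylow $p$-subgroup $P$. Then $FG$ is serial if and only if $P$ is cyclic and one of the following holds.
\begin{enumerate}[\rm(1)]
\item $G$ is $p$-solvable, or $|P|=3$.
\item $p$ is odd, $H$ is as in {\rm(i)--(iv)} of Theorem~\ref{thm:KP}, and $(L_\theta,\alpha_\theta)$ is not obstructive for any $\theta\in\IBr(N)$.
\end{enumerate}
\end{thm}

This answers both questions of Kukharev and Puninski.

\begin{cor}\label{maincor}
\begin{enumerate}[\rm(1)]
\item Conjecture~\ref{conj} fails for every odd prime $p$.
\item For $p=3$, the simple groups $H$ that occur in a counterexample are exactly the groups $\PSL_2(q)$ and $\PSU_3(q)$ where $q$ is an even power of a prime power $r\equiv-1\pmod9$.
\item If $G$ is finite and $FG$ is serial, then $FM$ is serial for every $M\unlhd G$.
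\end{enumerate}
\end{cor}

We then pass to arbitrary rings and groups. Together with Theorem~\ref{mainthm-1}, the next result solves Problem~\ref{prob}. We write $C_{p^\infty}$ for the Pr\"ufer $p$-group.

\begin{thm}\label{mainthm-2}
Let $R$ be a non-zero ring and let $G$ be a group. Then $RG$ is serial if and only if $R$ is a finite direct product of rings $R_i$, each of which satisfies one of the following.
\begin{enumerate}[\rm(1)]
\item $R_i$ is serial, $G$ is finite, $|G|$ is a unit of $R_i$, and $R_iG$ is semiperfect.
\item $R_i$ is simple artinian of characteristic $p>0$, and $G$ has a normal subgroup isomorphic to $C_{p^\infty}$ of finite index prime to $p$.
\item $R_i$ is simple artinian of characteristic $p>0$, and $G$ is one of the finite groups described in Theorem~\ref{mainthm-1}.
\end{enumerate}
\end{thm}

The last condition in (1) says that idempotents lift modulo the radical of $R_iG$. It is automatic when $R_i$ is artinian, but it cannot be dropped in general, as the well-known example $\ZZ_{(7)}C_3$ shows.

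Woods \cite{Wo74} proved that a group with a semiperfect group ring is periodic. Our main step for infinite groups is to improve ``periodic'' to ``locally finite'' in the serial case. We do this by showing that finite-dimensionality spreads from the trivial module along the quiver of the ring. The classification of finite simple groups enters only through Theorem~\ref{thm:KP}.

The plan of the paper is the following. Section~\ref{sec:2} collects criteria for seriality. Section~\ref{sec:rings} reduces Problem~\ref{prob} to division rings of coefficients, and Section~\ref{sec:inf} reduces it to finite groups. In Section~\ref{sec:twist} we decide which of the relevant twisted group algebras are serial. The results above are proved in Section~\ref{sec:proofs}.

\section{Some results on serial rings}\label{sec:2}

Rings have an identity, modules are right modules unless stated otherwise, and $J(T)$ is the Jacobson radical of $T$. A serial ring is semiperfect, and its finitely generated indecomposable projective modules are uniserial. The class of serial rings is closed under quotients, opposites, finite products and Morita equivalence. See \cite{Pu01} for these facts.

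\begin{thm}[Warfield {\cite[Thm.~3.3]{Wa75}}]\label{thm:War}
Let $R$ be a serial ring and let $M$ be a finitely generated submodule of a finitely generated projective module $P$. Then $P=P_1\oplus\dots\oplus P_r$ with indecomposable $P_i$ such that $M=\bigoplus_i(M\cap P_i)$.
\end{thm}

We use Nakayama's criterion in the following form.

\begin{lem}\label{lem:Nak}
Let $T$ be a left and right artinian ring with radical $J$, and put $\Sigma=T/J$ and $V=J/J^2$. Then $T$ is serial if and only if the natural maps $\Sigma\to\End(V_\Sigma)$ and $\Sigma\to\End({}_\Sigma V)$ are surjective.
\end{lem}

\begin{proof}
By Nakayama's criterion, $T$ is serial if and only if $eV$ and $Ve$ have length at most $1$ for every primitive idempotent $e$ of $\Sigma$. If the first map is surjective, then $\End(eV)$ is a quotient of the division ring $e\Sigma e$, so the semisimple module $eV$ is simple or zero. The same applies to $Ve$.

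Conversely, let $T$ be serial. By Morita invariance we may assume that $\Sigma=\prod_iD_i$ with division rings $D_i=e_i\Sigma e_i$. Each row and each column of the array $(e_iVe_j)$ has at most one non-zero entry, and such an entry has the form $D_iv=vD_j$. Hence $\End(V_\Sigma)$ is the product of the rings $\End_{D_j}(e_iVe_j)$ over the non-zero entries, and $D_i$ maps onto the factor in row $i$. The second map is treated in the same way.
\end{proof}

For fields, part (1) below is due to Eisenbud and Griffith \cite{EG71}. Part (2) is also known (see \cite{RR85}). We write $k_\alpha G$ for a twisted group algebra.

\begin{cor}\label{cor:inv}
Let $G$ be a finite group.
\begin{enumerate}[\rm(1)]
\item Let $D$ be a division ring with prime field $k_0$. Then $DG$ is serial if and only if $k_0G$ is serial.
\item Let $M\unlhd G$ have index prime to $p$, and let $\alpha\in\mathrm H^2(G,k^\times)$. Then $k_\alpha G$ is serial if and only if $k_\alpha M$ is serial.
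\end{enumerate}
\end{cor}

\begin{proof}
(1) Since $k_0$ is perfect, $k_0G/J(k_0G)$ is separable, so $J(DG)=D\otimes_{k_0}J(k_0G)$. The two maps of Lemma~\ref{lem:Nak} for $DG$ therefore arise from those for $k_0G$ by applying $D\otimes_{k_0}-$. This preserves and reflects surjectivity.

(2) Define $\Sigma$ and $V$ from $k_\alpha M$, and $\Sigma'$ and $V'$ from $k_\alpha G$. As $p\nmid|G:M|$, the radical of $k_\alpha M$ generates that of $k_\alpha G$. Hence $\Sigma'=\bigoplus_{x\in G/M}\Sigma u_x$ with units $u_x$, and $V'=V\otimes_\Sigma\Sigma'$. The ring
\[\End(V'_{\Sigma'})=\bigoplus_{x\in G/M}\Hom_\Sigma(V,Vu_x)\]
is $G/M$-graded. The natural map from $\Sigma'$ to it is graded and sends $u_x$ to a unit. So this map is surjective if and only if its identity component $\Sigma\to\End(V_\Sigma)$ is. The other side is symmetric.
\end{proof}

Next we recall the theory of blocks with cyclic defect groups.

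\begin{thm}[Brauer, Dade, Janusz; see {\cite[Chap.~VII]{Fe82}}]\label{thm:tree}
Let $b$ be a block of $kG$ with a non-trivial cyclic defect group $D$, and let $Q\le D$ have order $p$. Let $e=|\IBr(b)|$ and $m=(|D|-1)/e$.
\begin{enumerate}[\rm(1)]
\item $e$ divides $|N_G(Q):C_G(Q)|$, and $|\Irr(b)|=e+m$.
\item $\IBr(b)$ labels the edges of a tree. One vertex, the exceptional one, carries $m$ ordinary characters, and every other vertex carries one. On $p$-regular elements, a character is the sum of the edges at its vertex.
\item $b$ is serial if and only if the tree is a star, with the exceptional vertex at the centre if $m>1$.
\end{enumerate}
\end{thm}

In particular, $b$ is serial if $e=1$ or $|D|=3$. If $e=2$ and $|D|>3$, then $m>1$ and the degree at the middle vertex is the sum of the degrees at the two ends. In this case $b$ is serial if and only if the exceptional characters have the largest degree in $b$.

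A twisted group algebra $k_\alpha L$ is a direct factor of the group algebra of a central extension of $L$ by a cyclic $p'$-group. So the last paragraph and Morita's theorem give the following.

\begin{cor}\label{cor:easy}
Let $L$ be a finite group with cyclic Sylow $p$-subgroups. If $L$ is $p$-solvable or $|L|_p=3$, then $k_\alpha L$ is serial for every $\alpha$.
\end{cor}

\section{Coefficient rings}\label{sec:rings}

Throughout this section $R$ is a non-zero ring, $J=J(R)$ and $T=RG$.

\begin{prop}\label{prop:nec}
Suppose that $R$ is indecomposable as a ring and is not simple artinian. If $RG$ is serial, then $G$ is finite and $|G|$ is a unit of $R$.
\end{prop}

\begin{proof}
The ring $R$ is serial, being a quotient of $T$. Write $1=\sum_ie_i$ with orthogonal primitive idempotents of $R$, and let $e$ be one of them.

We first show that $eJ\ne0$ or $Je\ne0$. Suppose not, and let $f$ be the sum of the $e_i$ with $e_iR\cong eR$. Then $f\in ReR$, so $fJ=Jf=0$. Since $fR(1-f)$ and $(1-f)Rf$ lie in $J$, they vanish. Thus $fR$ is a simple artinian direct factor of $R$, a contradiction. Passing to the opposite ring if necessary, we assume that $eJ\ne0$.

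Let $G$ act trivially on $eR$ and on $S=eR/eJ$, and let $P$ be the projective cover of the simple $T$-module $S$. Both $eR$ and $P/PJ$ are quotients of the uniserial module $P$, so one of them is a quotient of the other. As $eJ\ne0$, it is $P/PJ$ that is a quotient of $eR$, and hence of $S$. Therefore $S\cong P/PJ$ is a projective $(R/J)G$-module, and the map
\[\bigoplus_{g\in G}S\otimes g\to S,\qquad s\otimes g\mapsto s,\]
has a $G$-equivariant section. The image of the section consists of $G$-invariant elements. So $G$ is finite and $|G|S\ne0$. This means that $|G|$ is a unit in the simple factor of $R/J$ belonging to $e$. Since $e$ was arbitrary, $|G|$ is a unit of $R$.
\end{proof}

\begin{prop}\label{prop:suf}
Suppose that $R$ is serial, $G$ is finite, $|G|$ is a unit of $R$, and $RG$ is semiperfect. Then $RG$ is serial.
\end{prop}

\begin{proof}
We have $JT\subseteq J(T)$ because $G$ is finite, and equality holds by Maschke's theorem. Let $P$ be an indecomposable summand of $T_T$. Then $P/PJ$ is a simple $T$-module; let $r$ be its length over $R$.

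\emph{Claim: if $M\ne0$ is a finitely generated $T$-submodule of $P$, then $M/MJ$ has length $r$ over $R$.}

By Theorem~\ref{thm:War}, $P=P_1\oplus\dots\oplus P_r$ and $M=\bigoplus_i(M\cap P_i)$, with uniserial projective $R$-modules $P_i$. Each non-zero $M\cap P_i$ is finitely generated and uniserial, so it has a simple top. It remains to show that no $M\cap P_i$ is zero. Put
\[U=\{x\in P\mid \phi(x)\in J\text{ for all }\phi\in\Hom_R(P,R)\text{ with }\phi(M)=0\}.\]
Since $G$ commutes with $R$ and stabilizes $M$, this is a $T$-submodule of $P$, and it contains $PJ$.

Suppose that $M\cap P_i=0$ for some $i$. The projection onto $P_i$, followed by a split embedding $P_i\to R$, shows that $U\ne P$. Hence $U=PJ$. Choose $j$ with $M\cap P_j\ne0$. A homomorphism $P_j\to R$ whose image is not contained in $J$ is split injective. So every $\phi$ with $\phi(M)=0$ maps $P_j$ into $J$. This gives $P_j\subseteq U=PJ$, which is absurd, and the claim follows.

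Now let $M$ be as in the claim, and let $S$ be a simple summand of the semisimple $T$-module $M/MJ$. Lift the projective cover $P'\to S$ to a map $P'\to M$, with image $M'$. Then $M'/M'J\cong S$. By the claim, $S$ and $M/MJ$ both have length $r$ over $R$, so $M/MJ=S$. Thus every non-zero finitely generated submodule of $P$ has a unique maximal submodule. Applied to $xT+yT$, this shows that $xT$ and $yT$ are comparable for all $x,y\in P$. Hence $P$ is uniserial. The same argument works on the left.
\end{proof}

\section{Infinite groups}\label{sec:inf}

Let $D$ be a division ring with centre $Z$, and suppose for now that $T=DG$ is serial. Write $1=e_1+\dots+e_n$ with orthogonal primitive idempotents of $T$. Exactly one of them has augmentation $1$, and we call it $e$. Let $G_0$ be the finitely generated subgroup generated by the supports of the $e_i$.

\begin{lem}\label{lem:sub}
If $G_0\le K\le G$, then the modules $e_iDK$ and $DKe_i$ are uniserial. In particular $DK$ is serial.
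\end{lem}

\begin{proof}
The truncation $\pi\colon DG\to DK$ is a homomorphism of $DK$-bimodules. Let $a,b\in e_iDK$. Since $e_iT$ is uniserial, we may assume that $a=bt$ with $t\in T$. Then $a=b\pi(t)\in bDK$. The left side is symmetric.
\end{proof}

The next lemma is a special case of the result of Woods \cite{Wo74}.

\begin{lem}\label{lem:per}
The group $G$ is periodic.
\end{lem}

\begin{proof}
Suppose that $x\in G$ has infinite order. Then $T$ is a free left module over $Z[x,x^{-1}]$, and this ring has $n+1$ distinct maximal ideals $\mathfrak m_i$. By the Chinese remainder theorem, $T$ maps onto $\bigoplus_iT/\mathfrak m_iT$, a sum of $n+1$ non-zero cyclic modules. This is impossible, as $T/J(T)$ has length $n$.
\end{proof}

\begin{prop}\label{prop:fg}
If $G$ is finitely generated, then $G$ is finite.
\end{prop}

\begin{proof}
\emph{Step 1.} Since $D$ is central simple over $Z$, the ideals of $T=D\otimes_ZZG$ are the sets $D\otimes I$ with $I$ an ideal of $ZG$. Write $J=J(T)=D\otimes I$. Then $ZG/I=B_1\times\dots\times B_s$ with simple $Z$-algebras $B_i$, and the $D\otimes B_i$ are the simple factors of $T/J$. Decompose $I/I^2=\bigoplus_{i,j}V_{ij}$, where $V_{ij}$ is a $(B_i,B_j)$-bimodule. Call the index $i$, and the corresponding simple $T$-module, \emph{small} if $\dim_ZB_i<\infty$.

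We claim that if $i$ is small and $V_{ij}\ne0$, then $j$ is small. Since $T$ is serial, $J/J^2$ has finite length as a left module. So $D\otimes V_{ij}$ is a finitely generated left module over $D\otimes B_i$, and $\dim_ZV_{ij}<\infty$. The simple algebra $B_j$ acts faithfully on $V_{ij}$, which proves the claim.

\emph{Step 2.} Put $X_m=eT/eJ^m$. We show that $X_m$ has finite length and that its composition factors are small. Each layer $eJ^m/eJ^{m+1}$ is simple or zero, and all layers after a zero layer are zero. The top layer is the trivial module, which is small. Suppose that $eJ^m/eJ^{m+1}$ is simple of small type $i$. Since $eJ^m$ is uniserial, it is a quotient of $e'T$ for a primitive idempotent $e'$ of type $i$. The next layer is then a quotient of $e'J/e'J^2\subseteq\bigoplus_jD\otimes V_{ij}$. By Step 1 it is small or zero.

\emph{Step 3.} Let $G_1$ be the kernel of the map $G\to\prod B_i^\times$, where the product is over the small indices. By Lemma~\ref{lem:per}, $G/G_1$ is a finitely generated periodic linear group. It is therefore finite, by Schur's theorem \cite[(9.9)]{La01}. So $G_1$ is finitely generated and periodic, and its derived subgroup $G_2$ has finite index in $G$.

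The group $G_1$ acts trivially on the composition factors of $X_m$. Hence its image $U_m$ in the group of additive automorphisms of $X_m$ is unipotent, and so nilpotent. Being finitely generated and periodic, $U_m$ is finite. It is trivial if $D$ has characteristic $0$, and a $p$-group if $D$ has characteristic $p$. In the latter case let $\overline G$ be the finite group induced by $G$ on $X_m$. The ring $D\overline G$ is a quotient of $T$, so it is serial. By Corollary~\ref{cor:inv}(1) and Higman's theorem, $U_m$ is cyclic. In both cases, $G_2$ acts trivially on $X_m$ for every $m$.

\emph{Step 4.} Each $X_m$ is now a cyclic $D[G/G_2]$-module, so $\dim_DX_m\le|G:G_2|$. Hence $eJ^m=eJ^{m+1}$ for some $m$. Let $W$ be the kernel of $T\to D[G/G_2]$. It is a finitely generated right ideal, because $G_2$ is finitely generated. Moreover $eW\subseteq eJ^m$, and $eT/eW$ is finite-dimensional over $D$. So $eJ^m$ is finitely generated, and $eJ^m=0$ by Nakayama's lemma. Thus $G_2$ fixes the non-zero element $e\in DG$ under right multiplication. It follows that $G_2$ is finite, and so is $G$.
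\end{proof}

We now drop the standing assumption of this section.

\begin{thm}\label{thm:inf}
Let $D$ be a division ring and let $G$ be an infinite group. Then $DG$ is serial if and only if $D$ has characteristic $p>0$ and $G$ has a normal subgroup $P\cong C_{p^\infty}$ of finite index prime to $p$.
\end{thm}

\begin{proof}
Suppose that $DG$ is serial. By Lemma~\ref{lem:sub} and Proposition~\ref{prop:fg}, $G$ is locally finite. In particular $G_0$ is finite. Let $K$ be a finite subgroup containing $G_0$, and let $Q\le K$ have order invertible in $D$. The module $eDK$ is the projective cover of the trivial $DK$-module, so it is a summand of the permutation module on the cosets of $Q$. It is also induced from $eDG_0$. Hence
\[|K:G_0|\le\dim_DeDK\le|K:Q|,\]
that is, $|Q|\le|G_0|$. In characteristic $0$ we could take $Q=K$, and $G$ would be finite. So $D$ has characteristic $p>0$. Taking for $Q$ the Sylow subgroups of $K$ at primes other than $p$, we find that $|K|_{p'}$ divides $c=|G_0|!$. Hence $|K:\rO_p(K)|$ divides $c!$. Also, the Sylow $p$-subgroups of $K$ are cyclic, because $DK$ is serial.

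Let $x\in G$ be a $p$-element. Then $x^{c!}\in\rO_p(K)$ for every $K$ as above that contains $x$. So $x^{c!}$ lies in the largest normal $p$-subgroup $P$ of $G$. As $G$ is infinite, its $p$-elements have unbounded order, and $P$ is infinite. Every infinite $p$-subgroup of $G$ is locally cyclic, and so is isomorphic to $C_{p^\infty}$. This applies to $P$ and to $\langle P,x\rangle$, which forces $x\in P$. Thus $G/P$ is a locally finite $p'$-group whose finite subgroups have order dividing $c$. Hence $G/P$ is finite.

For the converse, choose a finite subgroup $K_0$ with $G=PK_0$. Let $K$ be a finite subgroup containing $K_0$. Then $K\cap P$ is a normal cyclic Sylow $p$-subgroup of $K$. So $DK$ is serial, by Corollaries~\ref{cor:easy} and~\ref{cor:inv}(1), and $DK\to D[G/P]$ is surjective with nilpotent kernel. Therefore a complete set of orthogonal primitive idempotents $f_i$ of $DK_0$ remains primitive in every such $DK$. Any two elements of $f_iDG$ lie in one of the uniserial modules $f_iDK$. Hence $f_iDG$ is uniserial, and so is $DGf_i$.
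\end{proof}

\section{Twisted group algebras of groups of small rank}\label{sec:twist}

In this section $p$ is odd. By the \emph{automizer order} of a group with cyclic Sylow $p$-subgroups we mean $|N(Q):C(Q)|$, for a subgroup $Q$ of order $p$.

\begin{lem}\label{lem:split}
Let $X$ be $\SL_2(r)$ or $\SU_3(r)$, where $p\mid r-1$. Then $kX$ is serial.
\end{lem}

\begin{proof}
Let $B=U\rtimes C$ be a Borel subgroup, where the torus $C$ is cyclic and contains a Sylow $p$-subgroup $P$ of $X$. An element $x\ne1$ of $P$ has eigenvalues $\xi,\xi^{-1}$ or $\xi,1,\xi^{-1}$, which are distinct. So $C_X(x)=C$, the non-trivial element $w$ of the Weyl group inverts $P$, and the automizer order is $2$. By Theorem~\ref{thm:tree}, we need only consider a block $b$ with $e=2$, and we may assume that $|P|>3$.

For $\mu\in\Irr(C)$ put $I(\mu)=\Ind_B^X\mu$. Let $\chi\in\Irr(b)$. As $\chi$ has positive defect, $\chi(t)\ne0$ for some $p$-singular element $t$, and we may take $t\in C$. Since $C_U(t)=1$, all elements of $tU$ are conjugate. Hence $\chi(t)$ is the trace of $t$ on the $U$-fixed vectors of a module affording $\chi$. Such vectors therefore exist, and $\chi$ is a constituent of some $I(\mu)$. In particular, all characters in $b$ have degree at most $|X:B|$.

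Let $\nu$ be the $p'$-part of $\mu$, and let $\lambda$ run over the non-trivial characters of $C$ of $p$-power order. We have $(\nu\lambda)^w\ne\nu\lambda$. By Mackey's formula the $I(\nu\lambda)$ are irreducible, and at least $(|P|-1)/2\ge2$ of them are distinct. They all agree with $I(\mu)$ on $p$-regular elements. So they lie in $b$, and they are exceptional. Their degree $|X:B|$ is the largest in $b$, and hence $b$ is serial.
\end{proof}

\begin{lem}\label{lem:nonsplit}
Let $r\ge5$ be odd with $p\mid r+1$. Then every block of $k\SL_2(r)$ lying over the non-trivial character of the centre is serial.
\end{lem}

\begin{proof}
The automizer order is $2$, so we need only consider such a block $b$ with $e=2$ and $m>1$. The characters of degrees $r+1$ and $(r+1)/2$ have defect zero, and those of degrees $1$ and $r$ are trivial on the centre. So the degrees in $b$ lie in $\{r-1,(r-1)/2\}$, and both ends of the tree have degree $(r-1)/2$. The group has only two irreducible characters of that degree. Hence neither end is exceptional.
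\end{proof}

\begin{lem}\label{lem:small}
Let $(L,\alpha,p)$ be one of the following, where the order of $\alpha$ is given in the second column. Then the last column states whether $k_\alpha L$ is serial.
\[\begin{array}{c|c|c|l|c}
L&\text{order}&p&\text{degrees}&\text{serial}\\ \hline
A_5&2&5&2,2,4,6&\text{no}\\
A_6&3&5&3,3,6,9,15&\text{no}\\
A_6&6&5&6,6,12,12&\text{yes}\\
\Sz(8)&2&7&40,40,40,56,56,56,64,104&\text{no}\\
\Sz(8)&2&5&40,40,40,56,56,56,64,104&\text{no}
\end{array}\]
\end{lem}

\begin{proof}
The fourth column lists the degrees of the irreducible characters of the relevant covering group that lie over a fixed faithful character of its centre \cite{Atlas}. In each row $|L|_p=p$, so a block of positive defect has $e+(p-1)/e$ characters, all of degree prime to $p$.

In the first four rows the automizer order is $2$. Counting the degrees prime to $p$ shows that there is exactly one block of positive defect, and that it has $e=2$. The exceptional characters have equal degrees. In rows one, two and four this degree must be $2$, $3$ and $40$, so it is not the largest in the block. In row three one vertex degree must be the sum of the other two, so the exceptional degree is $12$.

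In the last row the degrees prime to $5$ are $56,56,56,64,104$. They are not all equal, so they form one block with $e=4$. None of them is the sum of the other four, so the tree is not a star.
\end{proof}

\begin{lem}\label{lem:subgroups}
Let $H$ be as in {\rm(i)--(iv)} of Theorem~\ref{thm:KP}, and let $L\le H$ be perfect of order divisible by $p$. Then, up to isomorphism, one of the following holds.
\begin{enumerate}[\rm(a)]
\item $L$ is $\PSL_2(r)$, $\SL_2(r)$, $\PSU_3(r)$, $\Sz(r)$ or $\Ree(r)$, with $r\ge4$ and $p\mid r-1$.
\item $L$ is $\PSL_2(r)$ or $\SL_2(r)$ with $r\ge4$ and $p\mid r+1$; or $L=\SL_2(5)$ and $p=5$.
\item $L=\Sz(2^f)$ and $|L|_p=p=5$.
\item $L=\Ree(3^f)$ with $f>1$ and $\gcd(f,6)=1$, and $|L|_p=p=7$.
\item $L=M_{11}$ and $p=5$.
\end{enumerate}
\end{lem}

\begin{proof}
The known lists of maximal subgroups, and induction on $q$, give the following possibilities for a non-trivial perfect subgroup. Throughout, $q$ is a power of $r$.
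\begin{itemize}
\item In $\PSL_2(q)$: $\PSL_2(r)$ and $A_5$ \cite[II.8.27]{Hu67}.
\item In $\PSU_3(q)$: $\PSU_3(r)$ with $q$ an odd power of $r$, and $\PSL_2(r)$, $\SL_2(r)$, $A_5$, $\SL_2(5)$, $\PSL_2(7)$, $A_6$, $A_7$ \cite[Tables 8.5, 8.6]{BHR13}.
\item In $\Sz(q)$: $\Sz(r)$ \cite{Su62}.
\item In $\Ree(q)$: $\Ree(r)$, $\PSL_2(r)$ and $\PSL_2(8)$ \cite[Thm.~C]{Kl88}.
\item In $M_{11}$: $M_{11}$, $\PSL_2(11)$, $A_6$ and $A_5$ \cite{Atlas}.
\end{itemize}
The Sylow $p$-subgroups of $H$ are cyclic, and $p\nmid q$. The groups $\PSL_2(s)$ and $\SL_2(s)$ with $p\nmid s$ fall under (a) or (b). So do $A_5\cong\PSL_2(4)$ and $\SL_2(5)$, and so does $A_6\cong\PSL_2(9)$, for which cyclicity forces $p=5$.

In $\PSU_3(q)$ with $p\mid q-1$, the automizer order is $2$. This excludes $\PSL_2(7)$ for $p=7$, and $A_7$ for $p=5,7$. The Sylow $3$-subgroups of $A_7$ are not cyclic.

It remains to consider $L=\PSU_3(r)$, $\Sz(r)$ or $\Ree(r)$, where $q$ is an odd power of $r$. If $p\mid q-1$, then $r$ has odd order modulo $p$. As $p$ divides $|L|$, the order formulas give $p\mid r-1$, and we are in case (a). If $H$ is as in (ii) or (iii), we are in case (c) or (d).
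\end{proof}

\begin{prop}\label{prop:twist}
Let $H$ be as in {\rm(i)--(iv)} of Theorem~\ref{thm:KP}. Let $L\le H$ satisfy $L=\rO^{p'}(L)$, and let $\alpha\in\mathrm H^2(L,k^\times)$. Then $k_\alpha L$ is serial if and only if $(L,\alpha)$ is not obstructive.
\end{prop}

\begin{proof}
If $L$ is $p$-solvable or $|L|_p=3$, then $(L,\alpha)$ is not obstructive, and $k_\alpha L$ is serial by Corollary~\ref{cor:easy}. So we assume that neither holds. Then $L/\rO_{p'}(L)$ is non-abelian simple, and hence $L$ is perfect. We go through the cases of Lemma~\ref{lem:subgroups}.

The Schur multipliers are as follows \cite{Atlas}. That of $\PSL_2(r)$ has order $\gcd(2,r-1)$, except that it has order $2$ for $r=4$ and order $6$ for $r=9$. The universal cover of $\PSU_3(r)$ is $\SU_3(r)$. The multiplier of $\Sz(8)$ is a Klein four group. The other Suzuki groups, the simple Ree groups and $M_{11}$ have trivial multiplier.

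\emph{Case} (a). Here $r\ne4$ because $|L|_p>3$, and $r\ne9$ because $p$ is odd. In the linear and unitary cases, $k_\alpha L$ is thus a direct factor of $k\SL_2(r)$ or $k\SU_3(r)$, and it is serial by Lemma~\ref{lem:split}. For the Suzuki and Ree groups, $kL$ is serial by Theorem~\ref{thm:KP}. This leaves $L=\Sz(8)$ with $p=7$ and $\alpha\ne1$. That is case (O3), and $k_\alpha L$ is not serial by Lemma~\ref{lem:small}.

\emph{Case} (b). Let $\overline L=L/Z(L)$. By Theorem~\ref{thm:KP}, $k\overline L$ is not serial. Suppose first that $\overline L\cong A_5$, so that $p=5$ and (O2) holds. Then $k_\alpha L$ is not serial: either $\alpha=1$ and $k\overline L$ is a quotient of it, or Lemma~\ref{lem:small} applies.

Now let $\overline L\not\cong A_5$. If $\alpha$ has odd order, then (O1) holds, and $k_\alpha L$ has a direct factor $k_\beta\overline L$ with $\beta$ of odd order. Either $\beta=1$, or $\overline L\cong A_6$ and $\beta$ has order $3$. By Lemma~\ref{lem:small}, this factor is not serial in the second case either. If $\alpha$ has even order, then $L=\PSL_2(r)$ with $r$ odd, and the pair is not obstructive. The order of $\alpha$ is $2$, or it is $6$ and $r=9$. So $k_\alpha L$ is serial by Lemma~\ref{lem:nonsplit} or Lemma~\ref{lem:small}.

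\emph{Cases} (c), (d) \emph{and} (e). If $\alpha=1$, then Theorem~\ref{thm:KP} shows that $kL$ is serial exactly when neither (O4) nor (O5) holds. If $\alpha\ne1$, then $L=\Sz(8)$ and $p=5$. Here (O4) holds, and $k_\alpha L$ is not serial by Lemma~\ref{lem:small}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{mainthm-1}]
By Corollary~\ref{cor:inv}(1) we may take $F=k$. By Higman's theorem and Corollary~\ref{cor:easy}, we may assume that $P$ is cyclic, $|P|>3$, and $G$ is not $p$-solvable.

Since $N$ is a $p'$-group, Clifford theory shows that $kG$ is Morita equivalent to a product of twisted group algebras of the groups $G_\theta/N$. Here $\theta$ runs over representatives of the $G$-orbits on $\IBr(N)$, and the twist is the obstruction class of $\theta$ or its inverse, according to convention. Inverting the class replaces the algebra by its opposite. So Corollary~\ref{cor:inv}(2) gives
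\begin{equation}\label{eq}
kG\text{ is serial}\iff k_{\alpha_\theta}L_\theta\text{ is serial for every }\theta\in\IBr(N).
\end{equation}
For the trivial character $\theta$, the algebra on the right is $kH$. By Theorem~\ref{thm:KP}, it is serial exactly when $p$ is odd and $H$ is as in (i)--(iv). For such $H$, Proposition~\ref{prop:twist} turns the right side of \eqref{eq} into condition (2) of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
We begin with a construction. Let $H$ be as in Theorem~\ref{thm:KP}(i), and let $L\le H$ be such that $(L,1)$ satisfies (O1). Let $N=C_2^{\,H/L}$ and $G=N\rtimes H$, where $H$ permutes the factors. Then $N=\rO_{p'}(G)$, the Sylow $p$-subgroups of $G$ are cyclic, and $FH$ is serial. Let $\theta$ be the character of $N$ that is non-trivial exactly on the factor indexed by the coset $L$. It extends to its inertia group $N\rtimes L$. So $(L_\theta,\alpha_\theta)=(L,1)$, and $FG$ is not serial by Theorem~\ref{mainthm-1}.

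(1) Choose a prime $r\equiv-1\pmod{p^2}$, and apply the construction to $L=\PSL_2(r)\le H=\PSL_2(r^2)$.

(2) Let $q$ be an even power of $r\equiv-1\pmod9$. The construction applies to $\PSL_2(r)\le\PSL_2(q)$ and to $\SL_2(r)\le\SU_2(q)\le\PSU_3(q)$.

Conversely, let $G$ be a counterexample for $p=3$. By \eqref{eq}, $FH$ is serial and $FG$ is not. So $|P|>3$, and $H$ is $\PSL_2(q)$ or $\PSU_3(q)$ with $3\mid q-1$. Moreover, some $(L_\theta,\alpha_\theta)$ satisfies (O1), with $9\mid r+1$. The lists in the proof of Lemma~\ref{lem:subgroups} show that $q$ is a power of $r$. The exponent is even, because $q\equiv1$ and $r\equiv-1\pmod3$.

(3) If $M$ is $p$-solvable, apply Theorem~\ref{mainthm-1}. Otherwise $MN/N$ meets the simple group $H$ non-trivially, and so contains it. Hence $p\nmid|G:M|$, and Corollary~\ref{cor:inv} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm-2}]
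If $RG$ is serial, then so is $R$, and $R$ is a finite product of indecomposable rings. Forming group rings commutes with finite products, so it suffices to treat a single factor.

Let $R$ be indecomposable with $RG$ serial. If $R$ is not simple artinian, then (1) holds by Proposition~\ref{prop:nec}. Otherwise $R=M_n(D)$ for a division ring $D$, and $DG$ is serial. If $G$ is infinite, then (2) holds by Theorem~\ref{thm:inf}. If $G$ is finite, then (1) holds in characteristic $0$, while in characteristic $p$ Corollary~\ref{cor:inv}(1) and Theorem~\ref{mainthm-1} give (3).

Conversely, $RG$ is serial in case (1) by Proposition~\ref{prop:suf}, in case (2) by Theorem~\ref{thm:inf}, and in case (3) by Theorem~\ref{mainthm-1} and Corollary~\ref{cor:inv}(1).
\end{proof}

\end{document}
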